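\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bprf}{\noindent{\it Proof.~}}
\newcommand{\eprf}{\hfill $\square$ \bigskip\par}
\newcommand{\stm}[1]{\medskip\noindent{\bf (#1)}~}
\newcommand{\pitr}{\mathbb{P}_3}
\newcommand{\piu}{\mathbb{P}_1}
\newcommand{\ci}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\begin{center}
{\Large Sarti's pencils of symmetric surfaces by Bezout's theorem}\\[0.3cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{0. Introduction.}
Let $G\subseteq{\rm SO}(3)$ be the rotation group $T$, $O$ or $I$ of the tetrahedron, octahedron or icosahedron, and put $n=6$, $8$ or $12$ accordingly. Let $\tilde G$ be the corresponding group of unit quaternions. The maps $x\mapsto axb^{-1}$ with $a,b\in\tilde G$ form the {\it bi-polyhedral group} $G_n\subseteq{\rm SO}(4)$, which preserves $Q=x_0^2+x_1^2+x_2^2+x_3^2$.

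Put $y_i=x_i^2$ and $\Delta=\prod_{i<j}(y_i-y_j)$. For a partition $\alpha$ let $m_\alpha$ be the sum of the distinct monomials in $y_0,\dots,y_3$ with exponents $\alpha$ in some order. In \cite{sarti} Sarti found the forms
\begin{align*}
S_6&=m_3+15m_{111},\qquad\qquad S_8=m_4+14m_{22}+168m_{1111},\\
S_{12}&=2m_{51}-6m_{42}+14m_{33}-12m_{411}+30m_{222}+9m_{321}\\
&\qquad+348m_{3111}-270m_{2211}+33\sqrt5\,\Delta
\end{align*}
and proved the following.

\medskip\noindent
{\bf Theorem.} (a) {\it Every $G_n$-invariant form of degree less than $n$ is a constant times a power of $Q$. The invariant forms of degree $n$ have the basis $S_n$, $Q^{n/2}$.}

\noindent
(b) {\it The surface
$$F_n(\lambda):\quad S_n+\lambda Q^{n/2}=0,\qquad\lambda\in\ci,$$
in $\pitr(\ci)$ is singular for exactly four values of $\lambda$. For each of them the singular locus is a single $G_n$-orbit of nodes (ordinary double points), as follows.}
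$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cccc}
n&\multicolumn{4}{c|}{\lambda}&\multicolumn{4}{c}{\text{number of nodes}}\\ \hline
6&-1&-\frac23&-\frac7{12}&-\frac14&12&48&48&12\\
8&-1&-\frac34&-\frac9{16}&-\frac59&24&72&144&96\\
12&-\frac3{32}&-\frac{22}{243}&-\frac2{25}&0&300&600&360&60
\end{array}
$$

We give a short proof which needs no computer. It rests on the observation that the numbers of nodes in each row add up to $n(n-1)(n-2)$. In section {\bf 4.} one application of Bezout's theorem shows that the surfaces $F_n(\lambda)$ have at most this many singular points in total, and that in case of equality all of them are nodes. In section {\bf 5.} the symmetry supplies this many points. The relation with earlier work is as follows.
\begin{enumerate}
\item The proof in \cite{sarti} lists the conjugacy classes and the lines of fix points of $G_n$, bounds the number of singular points on each line by Hurwitz's formula, and intersects the lines with the candidate surfaces. The Poincar\'e series, the forms $S_n$ and the Hessians at the singular points are computed with MAPLE. None of these steps is needed here. The dodecic with $600$ nodes had been announced by Goryunov, as reported in \cite{sarti}. Bonnaf\'e \cite{bonnafe} recomputed the cases $n=6,12$ with MAGMA. We know of no other proof of the theorem.
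\item From \cite{sarti} we keep the matrix model of $\pitr$ (credited there to Mukai), the description of the base locus, the argument for smoothness along it in {\bf (3.3)}, and of course the singular points themselves. The link with Klein's binary forms appears in \cite{sarti2}. Everything we use from these papers is proved below.
\item The Bezout count is the one by which Cartwright and Sturmfels \cite{cs} count the eigenvectors of a tensor; see also \cite{sodomaco} for eigenvectors on $Q=0$ and \cite{kozhasov} for forms attaining the count with real points. Our contribution is to apply it to a smooth member of the pencil and to notice that it is exhausted by points which are visible in advance. Power sums over an orbit are a classical source of invariants (cf.\ \cite{mehta}), and {\bf (5.1)} is a case of Michel's principle \cite{michel} that symmetry forces critical points.
\end{enumerate}

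\paragraph{1. Rotation groups.}
We identify $x\in\ci^4$ with the matrix
$$
\begin{pmatrix}x_0+ix_1&x_2+ix_3\\-x_2+ix_3&x_0-ix_1\end{pmatrix}.
$$
Then $Q=\det$, the real unit sphere is ${\rm SU}(2)$, and $\pitr(\re)={\rm SO}(3)$. The rotation through $\theta$ about the unit vector $e\in\re^3$ is the point $(\cos\frac\theta2:\sin\frac\theta2\cdot e)$. Let $\tau=\frac12(1+\sqrt5)$. The binary groups, in the position used in \cite{sarti} and multiplied by $2$, consist of the following vectors:
$$
\begin{array}{ll}
2\tilde T:&\text{the permutations of }(\pm2,0,0,0),\text{ and }(\pm1,\pm1,\pm1,\pm1);\\
2\tilde O:&2\tilde T\text{ and the permutations of }(\pm\sqrt2,\pm\sqrt2,0,0);\\
2\tilde I:&2\tilde T\text{ and the even permutations of }(\pm\tau,0,\pm\tau^{-1},\pm1).
\end{array}
$$
We use these classical facts about $T\cong\mathfrak A_4$, $O\cong\mathfrak S_4$, $I\cong\mathfrak A_5$ (cf.\ \cite{klein}, \cite{duval}). Here $C_k$ is cyclic of order $k$ and $D_k$ is dihedral of order $2k$.

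\stm{1.1} On the Riemann sphere $\piu$ the orbits of length less than $|G|$ have lengths $4,4,6$ for $T$; $6,8,12$ for $O$; $12,20,30$ for $I$. In particular there is exactly one orbit of length $n$.

\stm{1.2} The normalizers of $T,O,I$ in ${\rm SO}(3)$ are $O,O,I$. In $O$ and in $I$ the stabilizer of a $k$-fold axis is a group $D_k$. The subgroups $C_3\subset T$, $D_3,D_4\subset O$ and $D_3,D_5,T\subset I$ are maximal. The stabilizer $D_2\subset O$ of a two-fold axis lies in just one larger proper subgroup of $O$, a group $D_4$.

\paragraph{2. Equation of the invariant polynomials.}
The group $G_n$ is orthogonal and permutes $\tilde G$. So it preserves the power sum
$$P_n(x)=\frac12\sum_{v\in2\tilde G}(v_0x_0+v_1x_1+v_2x_2+v_3x_3)^n.$$

\stm{2.1} {\it The forms $S_n$ are $G_n$-invariant. More precisely}
$$P_6=40Q^3+32S_6,\qquad P_8=280Q^4+80S_8,\qquad P_{12}=7980Q^6-840S_{12}.$$
\bprf
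Since $2\tilde G$ is stable under sign changes, only even exponents occur. Let $\alpha$ be a multi-index with $|\alpha|=n/2$. The coefficient of $y^\alpha$ in $Q^{n/2}$ is the multinomial coefficient $\binom{n/2}{\alpha}$, and in $P_n$ it is $\binom n{2\alpha}c_\alpha$ with $c_\alpha=\frac12\sum_v v^{2\alpha}$.

The vectors of $2\tilde T$ contribute $2^n+8$ to $c_\alpha$ if $\alpha$ has a single non-zero entry, and $8$ otherwise. For $n=8$ the other vectors add $32$ for each pair of indices containing the support of $\alpha$. Hence
\begin{align*}
P_6&=72m_3+120m_{21}+720m_{111},\\
P_8&=360m_4+1120m_{31}+2800m_{22}+3360m_{211}+20160m_{1111},
\end{align*}
which gives the first two identities.

For $n=12$ the other vectors add $4d_\alpha$, where $d_\alpha=\sum z^\alpha$ is summed over the twelve even permutations $z$ of $(\tau^2,\tau^{-2},1,0)$. The numbers $\ell_k=\tau^{2k}+\tau^{-2k}$ for $k=0,\dots,6$ are $2,3,7,18,47,123,322$. For $a,b,c>0$ we have
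$$d_{6000}=3(\ell_6+1),\qquad d_{ab00}=\ell_a+\ell_b+\ell_{|a-b|},$$
$$d_{abc0}=\tau^{2(a-b)}+\tau^{2(b-c)}+\tau^{2(c-a)},$$
and $d_\alpha=0$ if no entry of $\alpha$ vanishes. Both sides of the third identity are invariant under even permutations, so the following $\alpha$ suffice.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\alpha&c_\alpha&\binom{12}{2\alpha}&\binom6\alpha&
\frac1{840}\bigl(7980\binom6\alpha-\binom{12}{2\alpha}c_\alpha\bigr)\\[2pt] \hline
6000&7980&1&1&0\\
5100&700&66&6&2\\
4200&252&495&15&-6\\
3300&160&924&20&14\\
4110&84&2970&30&-12\\
2220&20&34650&90&30\\
3210,\ 3120&34\mp2\sqrt5&13860&60&9\pm33\sqrt5\\
3111&8&83160&120&348\\
2211&8&207900&180&-270
\end{array}
$$
The last column lists the coefficients of $S_{12}$.
\eprf

\paragraph{3. Base locus.}
For $u,v\in\ci^2$ let $u\otimes v$ be the matrix of the map $w\mapsto\det(v,w)\,u$. This identifies the quadric $Q=0$ with $\piu\times\piu$. Since $a(u\otimes v)b^{-1}=au\otimes bv$, the group $G_n$ acts on it as $G\times G$. Let $f$ be a binary form of degree $n$ whose zeros are the orbit of length $n$ in {\bf (1.1)}.

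\stm{3.1} {\it A non-zero $\tilde G$-invariant binary form of degree $d$, $0<d\le n$, is a constant multiple of $f$.}

\bprf
Its divisor is a sum of orbits. By {\bf (1.1)} it is a single orbit with multiplicity one, and we only have to exclude $(G,d)=(T,4)$ and $(O,6)$. In these cases a zero is fixed by a rotation of order $k=3$, resp.\ $4$. Choose coordinates in which this zero is $(1:0)$ and $\tilde G$ contains ${\rm diag}(\zeta,\zeta^{-1})$, $\zeta=e^{\pi i/k}$. The zero is simple, so the monomial $u_1^{d-1}u_2$ occurs in the form. Invariance gives $\zeta^{d-2}=1$, which is false in both cases.
\eprf

\stm{3.2} {\it Part {\rm (a)} of the theorem holds, and $S_n(u\otimes v)=cf(u)f(v)$ with $c\neq0$.}

\bprf
Let $R$ be a $G_n$-invariant form of degree $d$, $0<d\le n$, not divisible by $Q$. Then $R(u\otimes v)$ is not identically zero, and it is $\tilde G$-invariant in $u$ and in $v$ separately. By {\bf (3.1)} we get $d=n$ and $R(u\otimes v)=cf(u)f(v)$ with $c\ne0$. Dividing repeatedly by $Q$, we see that an invariant of degree less than $n$, or one of degree $n$ divisible by $Q$, is a constant times a power of $Q$. The invariant $S_n$ is not of this form, so we may take $R=S_n$. Any other invariant of degree $n$ agrees on the quadric with a multiple of $S_n$, hence is a linear combination of $S_n$ and $Q^{n/2}$.
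\eprf

Thus every $F_n(\lambda)$ cuts out on the quadric the same reduced curve. It consists of $n$ lines of each ruling, and their $n^2$ {\it crossing points} form one $G_n$-orbit.

\stm{3.3} {\it Each surface $F_n(\lambda)$ is smooth along the quadric, and tangent to it at the $n^2$ crossing points.}

\bprf
The surface is smooth wherever its intersection with the quadric is smooth, that is, away from the crossing points. If it were singular at one crossing point, it would be singular at all of them. The partial derivatives of its equation, of degree $n-1$, would then have $n$ zeros on each of the $2n$ lines. They would vanish along these lines, contradicting the first sentence. Finally, at a crossing point both tangent planes are spanned by the two lines through it.
\eprf

\paragraph{4. The number of singular points.}
Let $N$ be the total number of singular points of the surfaces $F_n(\lambda)$, $\lambda\in\ci$. By {\bf (3.3)} these points lie off the quadric, so each belongs to only one of the surfaces.

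\stm{4.1} {\it We have $N\le n(n-1)(n-2)$. If equality holds, all the singular points are nodes.}

\bprf
By Bertini's theorem the general member of the pencil is smooth off the base locus. So by {\bf (3.3)} there is a smooth member $F=0$, where $F=S_n+\lambda_0Q^{n/2}$. Consider the system
$$\nabla F(x)=x,\qquad x\in\ci^4.\eqno(*)$$
Its homogenization $\nabla F(x)=t^{n-2}x$ has no solution in $\mathbb P_4$ with $t=0$, because $F$ is smooth. A projective variety missing a hyperplane is finite. Hence by Bezout's theorem $(*)$ has exactly $(n-1)^4$ solutions, counted with multiplicity.

One solution is $x=0$. If $x\ne0$ and $\nabla F(x)=cx$, then $c\ne0$ by smoothness, and the line $\ci x$ contains $n-2$ non-zero solutions, namely $sx$ with $cs^{n-2}=1$. This applies to the $n^2$ crossing points, where $F=0$ is tangent to the quadric. It applies also to the $N$ singular points, since $F_\mu=F+\mu Q^{n/2}$ has gradient
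$$\nabla F_\mu(x)=\nabla F(x)+n\mu\,Q(x)^{n/2-1}x.\eqno(**)$$
Therefore
$$1+(n-2)(n^2+N)\le(n-1)^4,$$
which is equivalent to $N\le n(n-1)(n-2)$.

If equality holds, every solution of $(*)$ has multiplicity one, so the Jacobian matrix $\Hess F(x)-id$ is invertible there. Represent a singular point of $F_\mu=0$ by a solution $x$ of $(*)$. Then $n\mu\,Q(x)^{n/2-1}=-1$ by $(**)$, and differentiating $(**)$ gives
$$\Hess F_\mu(x)=\bigl(\Hess F(x)-id\bigr)+n(n-2)\mu\,Q(x)^{n/2-2}\,xx^t.$$
An invertible $4\times4$ matrix plus a matrix of rank at most one has rank at least three. By Euler's identity $x$ lies in the kernel of $\Hess F_\mu(x)$. So the Hessian is non-degenerate on $\ci^4/\ci x$, and the point is a node.
\eprf

\paragraph{5. Singular surfaces.}
Put $\varphi=S_n/Q^{n/2}$. A point $x\in\pitr$ off the quadric is singular on $F_n(\lambda)$ if and only if it is a critical point of $\varphi$ and $\lambda=-\varphi(x)$. We look for such points in $\pitr(\re)={\rm SO}(3)$. There the $G_n$-orbit of $x$ is the double coset $GxG$, of length
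$$|GxG|=|G|^2/|H_x|,\qquad H_x=G\cap xGx^{-1}.$$

\stm{5.1} {\it If $H_x$ is not cyclic, then $x$ is a critical point of $\varphi$.}

\bprf
For $h\in H_x$ we have $hgh^{-1}x=h(gx)(x^{-1}hx)^{-1}\in GgxG$. So the function $g\mapsto\varphi(gx)$ on ${\rm SO}(3)$ is invariant under conjugation by $H_x$. Its gradient at the identity is thus a vector of $\mathfrak{so}(3)=\re^3$ fixed by the rotation group $H_x$. A finite rotation group fixing a non-zero vector is cyclic, so this gradient vanishes. Hence $d\varphi$ vanishes on the tangent space of $\pitr(\re)$ at $x$, which spans the complex tangent space.
\eprf

\stm{5.2} {\it The following points are critical points of $\varphi$, with the stated groups $H_x$, orbit lengths and values.}
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
n&x&H_x&|GxG|&\varphi(x)\\ \hline
6&(1:0:0:0)&T&12&1\\
&(0:1:1:1)&C_3&48&2/3\\
&(0:2:-1:-1)&C_3&48&7/12\\
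&(1:1:0:0)&T&12&1/4\\ \hline
8&(1:0:0:0)&O&24&1\\
&(\cos\frac\pi8:\sin\frac\pi8:0:0)&D_4&72&3/4\\
&(\sqrt2:1:1:0)&D_2&144&9/16\\
&(0:1:1:1)&D_3&96&5/9\\ \hline
12&(1:1:0:0)&T&300&3/32\\
&(0:0:\tau:\tau^{-1})&D_3&600&22/243\\
&(0:0:\tau^{-1}:1)&D_5&360&2/25\\
&(1:0:0:0)&I&60&0
\end{array}
$$
\bprf
{\it The groups.} We first show that $x$ normalizes a subgroup $K\subseteq G$ of the listed type, so that $K\subseteq H_x$.
\begin{itemize}
\item The point $(1:0:0:0)$ is the identity, and $(1:1:0:0)\in O$ normalizes $T$.
\item In the rows with $C_3$, $x$ is the half-turn about the three-fold axis $(1,1,1)$, resp.\ about a line perpendicular to it. Both normalize the group $C_3$ of this axis.
\item In the rows with $D_k$, $x$ is a rotation through an odd multiple of $\pi/k$ about a $k$-fold axis of $G$. (For $n=12$ the axes are those of the elements $\frac12(1,0,\tau,\tau^{-1})$ and $\frac12(\tau,0,\tau^{-1},1)$ of $\tilde I$.) The stabilizer $D_k$ of this axis has $k$ two-fold axes perpendicular to it, spaced at angles $\pi/k$. They are permuted by $x$, so $x$ normalizes $D_k$.
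\end{itemize}
Whenever $K\ne G$, the lists in section {\bf 1.} show that $x$ is not in the normalizer of $G$, so $H_x\neq G$. By maximality {\bf (1.2)} we get $H_x=K$, except possibly for $K=D_2$. In that case a larger $H_x$ would contain the quarter-turn about $e=(0,0,1)$. This rotation is not in $xOx^{-1}$, since $x^{-1}e=\pm\frac1{\sqrt2}(1,-1,0)$ is not on a four-fold axis of $O$.

{\it The points are critical.} Ten rows are covered by {\bf (5.1)}. In the two rows with $C_3$ we use
$$\partial_iS_6=6x_i\bigl(y_i^2+5(y_jy_k+y_jy_l+y_ky_l)\bigr),\qquad\{i,j,k,l\}=\{0,1,2,3\}.$$
It gives $\nabla S_6(x)=36x$ at $(0,1,1,1)$ and $\nabla S_6(x)=126x$ at $(0,2,-1,-1)$. So in both cases $\nabla S_6$ is proportional to $\nabla Q$, and the point is critical.

{\it The values.} If all coordinates other than $x_i,x_j$ vanish, put $s=y_iy_j/(y_i+y_j)^2$. Then for $n=6,8,12$ respectively
$$\varphi=1-3s,\qquad\varphi=1-4s+16s^2,\qquad\varphi=2s-14s^2+30s^3.$$
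This settles eight rows, with $s=0,\frac14$; $s=0,\frac18$; $s=\frac14,\frac19,\frac15,0$. In the other four rows substitution gives $18/3^3$, $126/6^3$, $144/4^4$ and $45/3^4$.
\eprf

\noindent
{\it Proof of the theorem.} Part (a) is {\bf (3.2)}. For each $n$ the four values of $\varphi$ in {\bf (5.2)} are distinct. So we have four orbits of singular points, lying on four different surfaces of the pencil. Their lengths add up to
\begin{align*}
12+48+48+12&=6\cdot5\cdot4,\\
24+72+144+96&=8\cdot7\cdot6,\\
300+600+360+60&=12\cdot11\cdot10.
\end{align*}
By {\bf (4.1)} there are no further singular points, and all these points are nodes. This proves (b).
\eprf

\end{document}
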